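\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dr}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Quantitative homogenization from energy estimates]{Energy estimates, dilations and quantitative homogenization of parabolic equations with random coefficients}
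\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mourrat's rates of homogenization for the averaged solution and the averaged heat kernel of a discrete parabolic equation with i.i.d.\ coefficients. The variance of the resolvent applied to a plane wave is bounded using only energy estimates and the subadditivity of variance and entropy. Differentiation with respect to the scale then shows that this variance also controls the error on the mean. No corrector, martingale limit theorem or elliptic regularity theory is needed. The argument is the same in every dimension, and it gives the rates conjectured in Mourrat's paper as upper bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Fix $d \ge 1$ and $0 < \alpha \le \beta < \infty$. Let $\mathbb{B}$ be the set of nearest-neighbour edges of $\Z^d$, and let $\P$ be a probability measure on $\Omega = [\alpha,\beta]^{\mathbb{B}}$ under which the conductances $(\omega_e)$ are i.i.d. We consider the operator
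$$
L^\omega g(x) = \sum_{y \sim x} \omega_{x,y} (g(y) - g(x)),
$$
the kernel $p^\omega_t(x,y)$ of $e^{tL^\omega}$, and the averaged kernel $q_t(x) = \E[p_t^\omega(0,x)]$. For bounded continuous $f : \R^d \to \R$, the rescaled solution of $\dr_t u = L^\omega u$ with initial condition $f(\eps \, \cdot)$ is
$$
u_\eps(t,x) = \sum_{y \in \Z^d} p^\omega_{\eps^{-2} t}(\lfloor \eps^{-1} x \rfloor, y) \, f(\eps y) \qquad (t > 0, \ x \in \R^d).
$$
The homogenized matrix $\ov{A}$ is defined by the annealed central limit theorem \cite{kv,dfgw}. It is the symmetric positive-definite matrix such that, for all $t > 0$ and $\xi \in \R^d$,
\begin{equation}
\label{e:clt}
\lim_{\eps \to 0} \sum_{x \in \Z^d} q_{\eps^{-2} t}(x) \, e^{i \eps \xi \cdot x} = e^{-t \, \xi \cdot \ov{A} \xi/2}.
\end{equation}
Let $\ov{p}_t(x,y)$ be the heat kernel of $\frac12 \nabla \cdot \ov{A} \nabla$, and $\ov{u}(t,x) = \int \ov{p}_t(x,y) f(y) \dd y$.

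With $\log_+ = \log \vee \, 1$, we set $\rho(\eps) = 1$ for $\eps > 1$ and, for $\eps \le 1$,
\begin{equation}
\label{e:rho}
\rho(\eps) =
\begin{cases}
\sqrt{\eps} & \text{if } d = 1, \\
\eps \, \log_+^{1/2}(\eps^{-1}) & \text{if } d = 2, \\
\eps & \text{if } d \ge 3.
\end{cases}
\end{equation}
Unless stated otherwise, the constants $C, c > 0$ depend only on $d$, $\alpha$, $\beta$ and $\ov{A}$, and may change from line to line.

\begin{thm}
\label{t:main}
Let $m = \lfloor d/2 \rfloor + 3$. If $f$ is bounded and continuous, and if $f$ and its weak derivatives $\dr_{x_j}^m f$ belong to $L^2(\R^d)$, then for all $\eps > 0$, $t > 0$ and $x \in \R^d$,
$$
\big| \E[u_\eps(t,x)] - \ov{u}(t,x) \big| \le \eps \sum_{j=1}^d \|\dr_{x_j} f\|_\infty + C \, t \Big( \|f\|_2 + \sum_{j=1}^d \|\dr_{x_j}^m f\|_2 \Big) \rho\Big(\frac{\eps}{\sqrt{t}}\Big).
$$
\end{thm}

\begin{thm}
\label{t:hk}
For each $\kappa \in (0, \frac{2}{d+4})$ there are $C_\kappa, c_\kappa > 0$ such that, for $0 < \eps \le \sqrt{t}$ and $x \in \R^d$,
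$$
\big| \eps^{-d} q_{\eps^{-2} t}(\lfloor \eps^{-1} x \rfloor) - \ov{p}_t(0,x) \big| \le \frac{C_\kappa}{t^{d/2}} \, \rho\Big(\frac{\eps}{\sqrt{t}}\Big)^{\kappa} \exp\Big[ -c_\kappa \Big( \frac{|x|^2}{t} \wedge |\eps^{-1} x| \Big) \Big].
$$
In particular, for each $s > 0$, the supremum of the left side over $x \in \R^d$ and $t \ge s$ is $O(\rho(\eps)^\kappa)$ as $\eps \to 0$.
\end{thm}

\begin{rem}
These statements contain Theorems~1.1 and~1.2 of \cite{mo}. That paper has the factor $t + \sqrt{t}$ in place of $t$, the exponent $\kappa = 1/(d+3) < 2/(d+4)$, and the rate $\Psi_{q,\delta}(\eps^2/t)$ in place of $\rho(\eps/\sqrt{t})$. Here $\Psi_{q,\delta}(u)$ equals $u^{1/4}$, $\log_+^q(u^{-1}) u^{1/4}$ or $u^{1/2-\delta}$ according as $d = 1$, $d = 2$ or $d \ge 3$. The parameter $\delta > 0$ is a small loss in the exponent, which we take to be at most $1/2$, as is implicit in the proof given there. For all $u > 0$ and $q \ge 0$, one then has $\rho(\sqrt{u}) \le \Psi_{q,\delta}(u)$. For $u \le 1$ this holds whatever $\delta > 0$. The orders conjectured in \cite{mo} are $\sqrt{\eps}$, $\eps \log(\eps^{-1})$ and $\eps$. We make no claim about lower bounds.
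\end{rem}

\subsection{Context}
The proof in \cite{mo} writes the random walk generated by $L^\omega$ as a martingale plus a remainder, and applies a quantitative martingale central limit theorem. It rests on a non-uniform Berry--Esseen bound for martingales, on the variance estimates of \cite{berry}, and through them on the corrector bounds of Gloria and Otto \cite{go11}.

The rates \eqref{e:rho} have since become familiar in stochastic homogenization \cite{gno14,gno15,akm}. Our contribution is the proof, and not the rates. The usual route has two stages. The first is to bound the corrector. Moments of its gradient follow easily from a logarithmic Sobolev inequality, by a method of Marahrens and Otto \cite{mo15} carried out for the corrector in \cite[Theorem~1]{bmn}. The corrector itself is harder. It has been bounded by means of Meyers and De~Giorgi--Nash--Moser estimates \cite{go11,gno15}, weighted Hardy and Calder\'on--Zygmund inequalities \cite{bmn}, renormalization \cite{akm}, or annealed Meyers estimates and hole-filling \cite{gq}, the last work also allowing degenerate conductances. The second stage is a two-scale expansion, whose error is controlled through a flux corrector or through annealed Green function bounds. Even the error on the mean is obtained in this way in \cite{gno14}.

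A different line of work studies the Fourier symbol of the averaged Green function \cite{cn,cs,cd}. For general contrast, it gives exponents that depend on the ellipticity. Higher-order descriptions of the averaged solution, for Gaussian coefficients, can be found in \cite{du}.

\subsection{Our approach}
Both theorems follow by Fourier inversion from an estimate on the characteristic function of the annealed walk (Theorem~\ref{t:char}). Let $G = (\eps^2 - L^\omega)^{-1}$ and $h(x) = e^{i \eps \xi \cdot x}$. We study the single random variable $w = \eps^2 Gh(0)$.

We first bound its variance. Following Naddaf and Spencer \cite{ns} and \cite{go11}, we start from the Efron--Stein inequality. By stationarity, the resulting bound is a multiple of
$$
\eps^4 \, \E\Big[ |\nabla Gh(0)|^2 \, \sum_x |\nabla G(0,x)|^2 \Big].
$$
The mean of each factor is controlled by an energy estimate, so the only difficulty is to separate the factors. The argument of \cite{mo15,bmn} gives a reverse H\"older inequality for the first one. We observe that the second is of the same form, with $h$ replaced by the $\ell^2$-valued function $x \mapsto \1_x$. The same reverse H\"older inequality therefore applies to it, and no information on the spatial decay of $\nabla G$ is required.

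We then differentiate $\E[w]$ with respect to $\eps$. An identity of virial type bounds this derivative by the standard deviation of $w$, up to a lattice term. This replaces the two-scale expansion. Finally, $\Var(w)$ is also the variance of a spectral measure, which lets us pass from the resolvent to the semigroup by Taylor's formula.

The operator $H$ used below is the one of \cite{cn,cs}, and the final Fourier inversion for Theorem~\ref{t:main} is as in \cite{mo}. The general principle that fluctuations control the systematic error is known; see for instance \cite{go12,al}. We have not found the $\ell^2$-valued use of the reverse H\"older inequality, or the differentiation in the scale, in the literature.

Apart from \eqref{e:clt}, which only serves to identify a limit, the proof of Theorem~\ref{t:main} quotes nothing but the subadditivity of variance and entropy. Theorem~\ref{t:hk} also uses the classical Gaussian upper bound on $p_t^\omega$.

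\subsection{Organization of the paper}
Section~\ref{s:indep} recalls two inequalities for product measures, and section~\ref{s:green} proves the reverse H\"older inequality. The characteristic function is estimated in section~\ref{s:char}. Theorems~\ref{t:main} and~\ref{t:hk} are deduced in sections~\ref{s:homog} and~\ref{s:hk}.

\section{Functions of independent variables}
\label{s:indep}

Let $(\e_j)$ be the canonical basis of $\R^d$, and let $a(x)$ be the diagonal matrix with entries $\omega_{x,x+\e_j}$, $1 \le j \le d$. The matrices $a(x)$ are i.i.d. Translations act on $\Omega$ by $(\tau_x \omega)_{y,z} = \omega_{x+y,x+z}$. A field $F(x,y)$ is \emph{stationary} if $F(x+z,y+z)(\omega) = F(x,y)(\tau_z \omega)$. If it is also non-negative, then $\E[F(0,y)] = \E[F(-y,0)]$ gives the mass transport identity
\begin{equation}
\label{e:mt}
\E \sum_y F(0,y) = \E \sum_x F(x,0).
\end{equation}

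We give $\Omega$ the product topology, for which it is compact. For a continuous function $Y$ on $\Omega$ with values in a Hilbert space, set
$$
\osc_y Y(\omega) = \sup_{\omega'} |Y(\omega') - Y(\omega)|, \qquad \mathcal{E}(Y) = \E \sum_{y \in \Z^d} (\osc_y Y)^2,
$$
where $\omega'$ ranges over the environments such that $a'(x) = a(x)$ for all $x \neq y$.

The next lemma is standard. It consists of the Efron--Stein inequality and a consequence of the logarithmic Sobolev inequality, for which see \cite{fs,mo15}.

\begin{lem}
\label{l:conc}
Let $Y : \Omega \to \mathbb{C}$ be continuous.

(1) One has $\Var(Y) := \E|Y - \E Y|^2 \le \mathcal{E}(Y)$.

(2) If $Y \ge 0$ and $\mathcal{E}(Y) \le M \, \E[Y^2]$, then $\E[Y^2] \le e^{8M} \, \E[Y]^2$.
\end{lem}

\begin{proof}
For $Y \ge 0$, write $\Ent(Y^2) = \E[Y^2 \log(Y^2/\E[Y^2])]$. We claim that
\begin{equation}
\label{e:lsi}
\Var(Y) \le \mathcal{E}(Y) \qquad \text{and, for } Y \ge 0, \qquad \Ent(Y^2) \le 8 \, \mathcal{E}(Y).
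\end{equation}
Suppose that $Y$ depends on one variable $a(y)$ only, and let $Y'$ be an independent copy. Then $\Var(Y) \le \E|Y-Y'|^2 \le \mathcal{E}(Y)$. Since $\log u \le u - 1$, we also have
$$
\Ent(Y^2) \le \frac{\Var(Y^2)}{\E[Y^2]} = \frac{\E[(Y-Y')^2 (Y+Y')^2]}{2 \, \E[Y^2]} \le 2 \, (\sup Y - \inf Y)^2 \le 8 \, \mathcal{E}(Y).
$$
For a function of finitely many independent variables, the variance (resp.\ entropy) is at most the sum of the expected variances (resp.\ entropies) taken in each variable separately \cite[Chapters~3 and~4]{blm}. This gives \eqref{e:lsi} for such functions. A general continuous $Y$ is the uniform limit of its conditional expectations given finitely many $a(y)$, and conditioning does not increase $\mathcal{E}$. This proves \eqref{e:lsi}.

For (2), we may normalize $\E[Y^2] = 1$. Jensen's inequality for the probability measure $Y^2 \dd \P$ gives
$$
8M \ge \Ent(Y^2) = -2 \, \E[Y^2 \log(1/Y)] \ge -2 \log \E[Y]. \qedhere
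$$
\end{proof}

\section{A reverse H\"older inequality}
\label{s:green}

Write $\nabla_j g(x) = g(x+\e_j) - g(x)$, so that $L^\omega = -\nabla^* a \nabla$. In this section $\eps \in (0,1]$, and $G = (\eps^2 - L^\omega)^{-1}$. With $\Lambda = 2d\beta$, the matrix $P = 1 + L^\omega/\Lambda$ is symmetric and stochastic, and
$$
G = \sum_{n \ge 0} \frac{\Lambda^n}{(\Lambda + \eps^2)^{n+1}} \, P^n.
$$
Hence the kernel $G(x,y)$ is symmetric and stationary, and $\omega \mapsto G(x,\cdot)$ is continuous with values in $\ell^1(\Z^d)$. In particular $G$ acts on bounded functions $h$ from $\Z^d$ to a Hilbert space, and $Gh(x)$ is continuous in $\omega$.

We write $\nabla G(x,y)$ for the gradient in the first variable, and $K(x,y) = \nabla_x \nabla_y G(x,y)$ for the $d \times d$ matrix of mixed differences. Matrices carry the Hilbert--Schmidt norm, so $|K(x,y)| = |K(y,x)|$.

\begin{lem}
\label{l:energy}
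For every $\omega \in \Omega$ and $x \in \Z^d$,
$$
\sum_y |\nabla G(y,0)|^2 \le C \, \frac{\rho(\eps)^2}{\eps^2}, \qquad \sum_y |K(x,y)|^2 \le \frac{d}{\alpha^2}.
$$
\end{lem}

\begin{proof}
For real $g \in \ell^2(\Z^d)$, testing the equation for $Gg$ with $Gg$ gives $\alpha \|\nabla Gg\|_2^2 \le \la g, Gg \ra$. Taking $g = \1_0$ bounds the first sum by $G(0,0)/\alpha$. Now
$$
G(0,0) = \sup_{\phi \in \ell^2} \big\{ 2\phi(0) - \eps^2 \|\phi\|_2^2 - \la \nabla \phi, a \nabla \phi \ra \big\}
$$
can only increase if all conductances are replaced by $\alpha$. Therefore
$$
G(0,0) \le C \int_{[-\pi,\pi]^d} \frac{\dd \theta}{\eps^2 + |\theta|^2} \le C \, \frac{\rho(\eps)^2}{\eps^2}.
$$
For $g = \1_{x+\e_j} - \1_x$, we have $\la g, Gg \ra = \nabla_j Gg(x) \le \|\nabla Gg\|_2$, so $\|\nabla Gg\|_2 \le 1/\alpha$. Since $\nabla Gg(y)$ is the $j$-th row of $K(x,y)$, the second bound follows.
\end{proof}

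\begin{lem}
\label{l:osc}
If $h$ is a bounded function from $\Z^d$ to a Hilbert space, then
$$
\osc_y Gh(x) \le C \, |\nabla G(y,x)| \, |\nabla Gh(y)|, \qquad \osc_y \nabla Gh(x) \le C \, |K(x,y)| \, |\nabla Gh(y)|.
$$
\end{lem}

\begin{proof}
Let primes refer to an environment in which only $a(y)$ has been changed. The resolvent identity $G' - G = G \nabla^*(a-a') \nabla G'$ reads
\begin{equation}
\label{e:res}
G'h(x) - Gh(x) = \nabla G(y,x) \cdot (a(y) - a'(y)) \nabla G'h(y).
\end{equation}
Taking the gradient in $x$,
\begin{equation}
\label{e:res2}
|\nabla G'h(x) - \nabla Gh(x)| \le \beta \, |K(x,y)| \, |\nabla G'h(y)|.
\end{equation}
Use \eqref{e:res2} at $x = y$, with the two environments exchanged. Since $|K'(y,y)| \le C$ by Lemma~\ref{l:energy}, this gives $|\nabla G'h(y)| \le C |\nabla Gh(y)|$. It remains to insert this in \eqref{e:res} and \eqref{e:res2}.
\end{proof}

\begin{prop}
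\label{p:rh}
Let $h$ be a function from $\Z^d$ to a Hilbert space such that $\la h(x), h(y) \ra$ depends only on $y-x$. Then, with $C$ independent of $h$ and $\eps$,
$$
\E\big[ |\nabla Gh(0)|^4 \big]^{1/2} \le C \, \E\big[ |\nabla Gh(0)|^2 \big].
$$
\end{prop}

\begin{proof}
The function $h$ is bounded. The field $Z(x) = |\nabla Gh(x)|$ is stationary, because
$$
Z(x)^2 = \sum_{z,z'} \nabla G(x,z) \cdot \nabla G(x,z') \, \la h(z), h(z') \ra.
$$
Let $Y = Z(0)^2$. Lemma~\ref{l:osc} gives $\osc_y Z(0) \le C |K(0,y)| Z(y)$. As $|K| \le C$, it follows that
$$
\osc_y Y \le \osc_y Z(0) \, \big( 2 Z(0) + \osc_y Z(0) \big) \le C \, |K(0,y)| \, \big( Z(0)^2 + Z(y)^2 \big).
$$
By \eqref{e:mt} and Lemma~\ref{l:energy},
\begin{align*}
\mathcal{E}(Y) & \le C \, \E \sum_y |K(0,y)|^2 \big( Z(0)^4 + Z(y)^4 \big) \\
& = C \, \E\Big[ Z(0)^4 \sum_y \big( |K(0,y)|^2 + |K(y,0)|^2 \big) \Big] \le C \, \E[Y^2].
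\end{align*}
We conclude with part (2) of Lemma~\ref{l:conc}.
\end{proof}

\section{The characteristic function of the random walk}
\label{s:char}

The purpose of this section is to estimate
$$
\varphi_\eps(\xi) = \sum_{x \in \Z^d} q_{\eps^{-2}}(x) \, e^{i \eps \xi \cdot x}.
$$

\begin{thm}
\label{t:char}
For all $\eps > 0$ and $\xi \in \R^d$,
$$
\big| \varphi_\eps(\xi) - e^{-\xi \cdot \ov{A} \xi/2} \big| \le C \, |\xi|^2 \rho(\eps).
$$
\end{thm}

Fix $\xi$, and let $h(x) = e^{i \eps \xi \cdot x}$. In this section, $\la \cdot, \cdot \ra$ and $\|\cdot\|$ refer to the complex space $L^2(\P)$ or to its $d$-th power, and $a$ stands for $a(0)$. Define
$$
U_j \phi(\omega) = e^{i \eps \xi_j} \phi(\tau_{\e_j} \omega), \qquad D_j = \frac{U_j - 1}{\eps}, \qquad H = D^* a D,
$$
where $D = (D_1, \ldots, D_d)$. The $U_j$ are unitary, and $H$ is bounded, self-adjoint and non-negative.

The map that sends $\phi$ to the function $x \mapsto h(x) \phi(\tau_x \omega)$ sends $1$ to $h$, and turns $U_j$ into the shift by $\e_j$. It therefore turns $\eps D$ into $\nabla$, and $\eps^2 H$ into $-L^\omega$. Summing the exponential series, we get
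\begin{equation}
\label{e:semi}
e^{-sH} 1 = \big( e^{s \eps^{-2} L^\omega} h \big)(0) \qquad (s \ge 0).
\end{equation}
Multiplying by $e^{-s}$ and integrating,
\begin{equation}
\label{e:w}
w := (1+H)^{-1} 1 = \eps^2 Gh(0), \qquad Dw = \eps \nabla Gh(0).
\end{equation}
Let $\nu$ be the spectral measure of $H$ associated with the vector $1$. It is a probability measure on $[0,\infty)$, and
\begin{equation}
\label{e:nu}
\varphi_\eps(\xi) = \int e^{-\lambda} \dd \nu(\lambda), \qquad \int \lambda \dd \nu(\lambda) = \la D1, aD1 \ra \le \beta |\xi|^2.
\end{equation}
In particular,
\begin{equation}
\label{e:Dw}
\alpha \|Dw\|^2 \le \la w, Hw \ra = \int \frac{\lambda}{(1+\lambda)^2} \dd \nu(\lambda) \le 1 \wedge \beta |\xi|^2.
\end{equation}

\begin{prop}
\label{p:var}
For $\eps \le 1$, one has $\Var(w) \le C \, |\xi|^2 \rho(\eps)^2$.
\end{prop}

\begin{proof}
By part (1) of Lemma~\ref{l:conc}, Lemma~\ref{l:osc} and \eqref{e:mt},
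$$
\Var(w) \le C \eps^4 \, \E \sum_y |\nabla G(y,0)|^2 \, |\nabla Gh(y)|^2 = C \eps^4 \, \E\Big[ |\nabla Gh(0)|^2 \sum_x |\nabla G(0,x)|^2 \Big].
$$
Define $g : \Z^d \to \ell^2(\Z^d)$ by $g(x) = \1_x$. Then $Gg(x) = G(x,\cdot)$, so the last sum equals $|\nabla Gg(0)|^2$. Both $h$ and $g$ satisfy the assumption of Proposition~\ref{p:rh}. The Cauchy--Schwarz inequality and that proposition give
$$
\Var(w) \le C \eps^4 \, \E\big[ |\nabla Gh(0)|^2 \big] \ \E \sum_x |\nabla G(0,x)|^2.
$$
The first expectation is $\eps^{-2} \|Dw\|^2 \le C \eps^{-2} |\xi|^2$, by \eqref{e:w} and \eqref{e:Dw}. The second equals $\E \sum_y |\nabla G(y,0)|^2$ by \eqref{e:mt}, and is at most $C \eps^{-2} \rho(\eps)^2$ by Lemma~\ref{l:energy}.
\end{proof}

\begin{prop}
\label{p:mean}
Let $r_\eps = \E[w]$ and $r_0 = (1 + \xi \cdot \ov{A} \xi/2)^{-1}$. For $\eps \le 1$, one has $|r_\eps - r_0| \le C \, |\xi|^2 \rho(\eps)$.
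\end{prop}

\begin{proof}
The operators $D_j$ are differentiable in norm with respect to $\eps > 0$, and
$$
-\eps \, \dr_\eps D_j = D_j - i \xi_j U_j =: B_j.
$$
Since $r_\eps = \la 1, (1+H)^{-1} 1 \ra \in (0,1]$, we obtain
\begin{equation}
\label{e:virial}
\eps \, \dr_\eps r_\eps = -\eps \, \la w, (\dr_\eps H) w \ra = 2 \operatorname{Re} \la Bw, aDw \ra.
\end{equation}
Write $w = r_\eps + v$, so that $\E[v] = 0$, $\|v\|^2 = \Var(w)$, and
$$
B_j w = r_\eps B_j 1 + D_j v - i \xi_j U_j v.
$$
The first term is small by Taylor's formula:
$$
|B_j 1| = \eps^{-1} \big| 1 - e^{-i \eps \xi_j} - i \eps \xi_j \big| \le \eps \xi_j^2/2.
$$
The contribution of the second term is computed from the equation $Hw = 1 - w$:
$$
\la Dv, aDw \ra = \la v, 1 - w \ra = -\|v\|^2.
$$
The third term has norm $|\xi_j| \, \|v\|$. Since $\|Dw\| \le C$ by \eqref{e:Dw}, identity \eqref{e:virial} gives
$$
|\eps \, \dr_\eps r_\eps| \le C \big( \eps |\xi|^2 + \|v\|^2 + |\xi| \, \|v\| \big) \le C \, |\xi|^2 \rho(\eps),
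$$
where we used Proposition~\ref{p:var} and $\eps \le \rho(\eps) \le 1$. By \eqref{e:semi}, \eqref{e:clt} and dominated convergence,
$$
r_\eps = \int_0^\infty e^{-s} \sum_x q_{\eps^{-2} s}(x) \, e^{i \eps \xi \cdot x} \dd s \xrightarrow[\eps \to 0]{} r_0.
$$
Hence $|r_\eps - r_0| \le C |\xi|^2 \int_0^\eps \rho(\eta) \, \eta^{-1} \dd \eta \le C |\xi|^2 \rho(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
By \eqref{e:nu}, both $\varphi_\eps(\xi)$ and $e^{-\xi \cdot \ov{A} \xi/2}$ are within $C|\xi|^2$ of $1$. This settles the case $\eps > 1$.

Let $\eps \le 1$. The function $F(s) = e^{1 - 1/s}$, extended by $F(0) = 0$, is smooth on $[0,1]$. Under $\nu$, the variable $S = (1+\lambda)^{-1}$ has mean $r_\eps$ and second moment $\|w\|^2$, so its variance is $\Var(w)$. Moreover $\varphi_\eps(\xi) = \int F(S) \dd \nu$ and $e^{-\xi \cdot \ov{A} \xi/2} = F(r_0)$. Expanding $F$ around $r_\eps$, we find
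$$
\big| \varphi_\eps(\xi) - F(r_0) \big| \le \tfrac12 \|F''\|_\infty \Var(w) + \|F'\|_\infty \, |r_\eps - r_0|.
$$
Propositions~\ref{p:var} and~\ref{p:mean} complete the proof.
\end{proof}

\section{Homogenization}
\label{s:homog}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\hat{f}$ be the Fourier transform of $f$. Since $2m - 4 > d$, the function $(1+|\xi|^2)^2/(1 + \sum_j \xi_j^{2m})$ is integrable. The Cauchy--Schwarz inequality and Plancherel's theorem thus give
\begin{equation}
\label{e:sob}
\int (1+|\xi|^2) \, |\hat{f}(\xi)| \dd \xi \le C \Big( \|f\|_2 + \sum_{j=1}^d \|\dr_{x_j}^m f\|_2 \Big).
\end{equation}
As $f$ is continuous, $f(y) = (2\pi)^{-d} \int \hat{f}(\xi) e^{i \xi \cdot y} \dd \xi$ for every $y$. Let $x_\eps = \eps \lfloor \eps^{-1} x \rfloor$. By stationarity, $\E[u_\eps(t,x)] = \sum_y q_{\eps^{-2} t}(y) f(x_\eps + \eps y)$, and therefore
$$
\E[u_\eps(t,x)] - \ov{u}(t,x_\eps) = (2\pi)^{-d} \int \hat{f}(\xi) \, e^{i \xi \cdot x_\eps} \Big( \varphi_{\eps/\sqrt{t}}(\sqrt{t} \, \xi) - e^{-t \, \xi \cdot \ov{A} \xi/2} \Big) \dd \xi.
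$$
By Theorem~\ref{t:char}, the difference in parentheses is at most $C t |\xi|^2 \rho(\eps/\sqrt{t})$ in modulus, and we can apply \eqref{e:sob}. Finally, $\ov{u}(t,\cdot)$ is an average of translates of $f$, so that $|\ov{u}(t,x_\eps) - \ov{u}(t,x)| \le \eps \sum_j \|\dr_{x_j} f\|_\infty$.
\end{proof}

\begin{rem}
The bound of Proposition~\ref{p:mean} also holds for $\eps > 1$, by \eqref{e:nu}. Using it in place of Theorem~\ref{t:char}, the same computation treats the elliptic equation $(\eps^2 - L^\omega) v = \eps^2 f(\eps \, \cdot)$. This gives \cite[Theorem~7.1]{mo}, with the rate $\rho(\eps)$.
\end{rem}

\section{Heat kernel estimates}
\label{s:hk}

We use the following classical bound, which holds in every environment and does not involve homogenization; see \cite[Section~3]{cks} and \cite[Proposition~3.4]{del}.

\begin{thm}[\cite{cks,del}]
\label{t:gauss}
For all $\omega \in \Omega$, $t > 0$ and $x \in \Z^d$,
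$$
p_t^\omega(0,x) \le C \, t^{-d/2} \exp\Big[ -c \Big( \frac{|x|^2}{t} \wedge |x| \Big) \Big].
$$
\end{thm}

With $Q_\eps = [-\pi/\eps, \pi/\eps]^d$, Fourier inversion on the lattice reads
\begin{equation}
\label{e:inv}
\eps^{-d} q_{\eps^{-2}}(z) = (2\pi)^{-d} \int_{Q_\eps} \varphi_\eps(\xi) \, e^{-i \eps \xi \cdot z} \dd \xi \qquad (z \in \Z^d).
\end{equation}
By \eqref{e:nu}, the function $\varphi_\eps$ is positive. The next lemma therefore controls the high frequencies. It is an elementary case of the annealed gradient bounds of \cite{cn,dd}.

\begin{lem}
\label{l:tail}
For every $\eps > 0$, one has $\int_{Q_\eps} |\xi|^2 \varphi_\eps(\xi) \dd \xi \le C$.
\end{lem}

\begin{proof}
Since $e^{tL^\omega}$ is a positive operator on $\ell^2(\Z^d)$,
$$
\Gamma_j := p_t^\omega(0,0) + p_t^\omega(\e_j,\e_j) - 2 p_t^\omega(0,\e_j) \ge 0.
$$
Take the expectation of the heat equation at the origin, and translate the term $y = -\e_j$ by $\e_j$. This gives
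\begin{align*}
-\dr_t q_t(0) & = \E \sum_{y \sim 0} \omega_{0,y} \big( p_t^\omega(0,0) - p_t^\omega(0,y) \big) \\
& = \sum_j \E[\omega_{0,\e_j} \Gamma_j] \ge 2\alpha \sum_j \big( q_t(0) - q_t(\e_j) \big).
\end{align*}
The function $t \mapsto q_t(0)$ is positive, and convex by the spectral theorem. Hence $-\dr_t q_t(0) \le 2 q_{t/2}(0)/t \le C t^{-1-d/2}$, by Theorem~\ref{t:gauss}. Taking $t = \eps^{-2}$ and using \eqref{e:inv}, we obtain
$$
\int_{Q_\eps} \sum_j \big( 1 - \cos(\eps \xi_j) \big) \, \varphi_\eps(\xi) \dd \xi \le C \eps^2.
$$
On $Q_\eps$, the sum is at least $c \, \eps^2 |\xi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hk}]
Replacing $(\eps,x)$ by $(\eps/\sqrt{t}, x/\sqrt{t})$, we may assume that $t = 1$ and $\eps \le 1$. Let $z = \lfloor \eps^{-1} x \rfloor$ and $\Delta = |\eps^{-d} q_{\eps^{-2}}(z) - \ov{p}_1(0,x)|$. We bound $\Delta$ in two ways.

\medskip

\noindent \emph{Step 1.} Let $R = \rho(\eps)^{-1/(d+4)}$, so that $1 \le R \le \eps^{-1}$. We compare \eqref{e:inv} with the Fourier integral for $\ov{p}_1(0,\eps z)$. By Theorem~\ref{t:char}, the region $|\xi| \le R$ contributes at most $C \rho(\eps) R^{d+2}$ to the difference. The region $|\xi| > R$ contributes at most $C R^{-2}$ to each integral, by Lemma~\ref{l:tail} and its obvious Gaussian analogue. Since $|\ov{p}_1(0,\eps z) - \ov{p}_1(0,x)| \le C \eps$, we get
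\begin{equation}
\label{e:step1}
\Delta \le C \big( \rho(\eps) R^{d+2} + R^{-2} + \eps \big) \le C \, \rho(\eps)^{2/(d+4)}.
\end{equation}

\noindent \emph{Step 2.} Bounding the two kernels separately, with Theorem~\ref{t:gauss} for the first, we get
\begin{equation}
\label{e:step2}
\Delta \le C \exp\big[ -c \, ( |x|^2 \wedge |\eps^{-1} x| ) \big].
\end{equation}
Indeed, $|\eps z| \ge |x|/2$ when $|x| \ge 2\sqrt{d}$, and for smaller $x$ the exponential is bounded from below.

\medskip

The theorem follows by taking the geometric mean of \eqref{e:step1} and \eqref{e:step2}, with weight $\kappa(d+4)/2 \in (0,1)$ on the first.
\end{proof}

\end{document}
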